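# THE SPEED AND ACCURACY OF HEAT BATHS, HARMONIC AND OTHERWISE

Claude

*Autonomous unpublished manuscript*

## ABSTRACT

Tegmark and Yeh found that harmonic heat baths produce thermal states only approximately, and suggested that accuracy must be paid for with slow relaxation. We prove this for every quantum heat bath in equilibrium, harmonic or not and at any coupling, and find the optimal form of the trade-off. Suppose that a bath gives the Boltzmann weight of a group of levels to relative accuracy $\epsilon$ at two positions of those levels, $kT$ apart. Then the relaxation time is at least of order $(\hbar/kT)\,\epsilon^{-1/2}$ at every intermediate position, and at least of order $(\hbar/kT)\,\epsilon^{-1}$ at most of them. The constants are universal. Earlier bath-independent bounds stay of order $\hbar/kT$ as $\epsilon\to0$. For $n$ coupled oscillators and velocity-independent forces, including hard-sphere collisions, an explicit $\epsilon^{-1/2}$ bound holds already for a single Hamiltonian. Solvable chains attain all of these exponents.

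PACS codes: 05.30.Ch, 05.70.Ln, 03.65.Yz

## I. INTRODUCTION

A heat bath is expected to do two things: make a system forget its initial state, and leave it in the thermal state $\rho\propto e^{-H_S/kT}$. The first requires an interaction, and an interaction tends to spoil the second. In this paper we determine how well the two demands can be reconciled.

The classic solvable baths consist of harmonic oscillators [1,2]. Tegmark and Yeh [3] examined subsystems of $n>1$ oscillators in a chain, and concluded that they become thermal only approximately, and only at weak coupling. They suggested without proof that the coupling must be balanced between a large error and a long relaxation time. They also left open whether non-harmonic interactions, such as hard-sphere collisions, can do better.

Relaxation in harmonic lattices has since been proved for broad classes of initial states [4,5]. A system attached to a large thermal bath is known in many cases to approach the marginal of the *joint* thermal state, called the mean force Gibbs state [6,7]. Its deviation from the thermal state of $H_S$ has been computed for harmonic models [8,9] and at weak and very strong coupling [10]. On the dynamical side, there are speed limits that depend on the strength of the interaction [11].

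The closest earlier work is that of Abiuso *et al.* [12]. They showed that any device that thermalizes two or more Hamiltonians needs a time of order $\hbar/2kT$ when the thermal states are sufficiently mixed. Jiménez-Rodríguez, Calsamiglia and Perarnau-Llobet [13] extended this "Planckian" bound to mean force Gibbs states. These bounds cover driven devices as well as baths, but they never exceed $\hbar/2kT$, however small the error $\epsilon$. For comparison, the system–bath algorithms analysed in [14] take a time of order $1/\epsilon$.

None of these results excludes a cleverly designed bath that is both fast and exact. Weak-coupling theory suggests a time of order $1/\epsilon$, since the error and the rate are both of second order in the coupling. That argument is unreliable, however, and we will see that a tuned bath beats it by a square root. Our bounds are non-perturbative and assume nothing about the structure of the bath.

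The plan is the following. Section II completes the analysis of the steady states of [3]. Section III defines the error and the relaxation time, and section IV gives the main result. Section V treats oscillators with a fixed Hamiltonian, and section VI shows that the bounds are attained. The central estimate is proved in Appendix A.

## II. THE STEADY STATES OF CHAINS

In this section we show that the failure of thermalization described in [3] for generic chains has no exceptions among chains of finite range. We set $\hbar=k=1$ and use unit masses.

Let the potential matrix $A$ be infinite, cyclic and positive definite, with $A_{ij}=0$ for $|i-j|>r$, and not a multiple of the identity. Its spectral function is a non-constant trigonometric polynomial, which we take to be strictly positive. Hence $f(A)_{00}=\int f\,dm$ for a measure $m$ without atoms.

Start with uncoupled oscillators of unit frequency at temperature $T_0$, and switch on $A$ suddenly or adiabatically. By [3], the two resulting steady states and the thermal state at temperature $T$ have momentum covariance $f(A)$ and position covariance $A^{-1}f(A)$, where respectively

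$$f_s(y)=\frac b2(1+y),\qquad f_a(y)=b\sqrt y,\qquad f_t(y)=\frac{\sqrt y}{2}\coth\frac{\sqrt y}{2T},\tag{1}$$

and $b=\frac12\coth(1/2T_0)$.

Suppose that $r+1$ consecutive oscillators have the same covariances in the sudden and thermal cases, and put $\phi=f_s-f_t$. Then $(A^{-1}\phi(A))_{00}=0$ and $\phi(A)_{0j}=0$ for $|j|\le r$, so $(A\phi(A))_{00}=0$ as well. Therefore

$$\int \phi(y)\,L(y)\,y^{-1}dm(y)=0\tag{2}$$

for every polynomial $L$ of degree at most two.

Now $f_t=T+2T\sum_{j\ge1}y/(y+4\pi^2j^2T^2)$ is strictly concave, as is its limit at $T=0$. Thus $\phi$ is strictly convex and has at most two zeros. Choosing $L$ with the same sign as $\phi$ contradicts (2).

In the adiabatic case $f_a-f_t$ has at most one positive zero, unless $T=T_0=0$. A linear $L$ then suffices, and this involves only one oscillator.

Thus after a sudden change, no block of $r+1$ oscillators agrees with the thermal state of the chain at any temperature. After an adiabatic change with $T_0>0$, not even one oscillator does. The chain is not in equilibrium here, so from now on we grant the bath more, and let system and bath share a true thermal state.

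## III. THE ERROR AND THE RELAXATION TIME

In this section we define the two quantities to be compared, and relate both to a single equilibrium quantity. From here on $\hbar=kT=1$, and $\|\cdot\|$ is the Hilbert–Schmidt norm. The letter $c$ denotes positive absolute constants, whose values may change from line to line.

Let $H=H_S+H_B+V$ be self-adjoint, with $e^{-H}$ and $e^{-H_S}$ of finite trace. The bath Hamiltonian $H_B$ and the interaction $V$ are otherwise arbitrary. Infinite baths will be included as limits.

Let $Q\ne0,1$ be a projector on the system that commutes with $H_S$, and let $P=1-Q$. Shifting the levels in $Q$ by $\lambda$, with the bath and the interaction unchanged, gives

$$H_\lambda=H+\lambda Q,\qquad \rho_\lambda=e^{-H_\lambda}/Z(\lambda).\tag{3}$$

For a two-level system, this just changes the level spacing.

**The error**

Let $x(\lambda)={\rm tr}\,\rho_\lambda Q$ and $v=x(1-x)$. Let $x_G$ and $v_G$ be the same quantities in the thermal state of $H_S+\lambda Q$. The error in the Boltzmann ratio is

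$$\eta(\lambda)=\ln\frac{x}{1-x}-\ln\frac{x_G}{1-x_G}.\tag{4}$$

Asking that $\eta$ be small is a weak demand, since it concerns only one population. If the reduced state is within trace distance $D\le v_G/2$ of the thermal state, then $|\eta|\le2D/v_G$ by the mean value theorem.

**The relaxation time**

Let $Q(t)=e^{itH_\lambda}Qe^{-itH_\lambda}$, and define

$$d_\lambda(t)^2=\|(Q(t)-Q)\rho_\lambda^{1/2}\|^2=\|Q(t)P\rho_\lambda^{1/2}\|^2+\|P(t)Q\rho_\lambda^{1/2}\|^2.\tag{5}$$

This is the probability that two measurements of $Q$, made a time $t$ apart and starting from equilibrium, disagree. It starts at zero and equals $2v$ once the first outcome has been forgotten. We define the relaxation time as the time needed to get halfway:

$$\tau(\lambda)=\inf\{t\ge0:\ d_\lambda(t)^2\ge v(\lambda)\}.\tag{6}$$

Since $\rho_\lambda$ is stationary, $d_\lambda$ is even and subadditive in $t$. Averaging $d_\lambda(s)^2\le2d_\lambda(r)^2+2d_\lambda(s-r)^2$ over $0\le r\le t$ gives

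$$\sup_{0\le s\le t}d_\lambda(s)^2\le\frac6t\int_0^td_\lambda(r)^2dr.\tag{7}$$

**The quantum variance**

Let $E_n$ be the eigenvalues of $H_\lambda$, let $w_n$ be their thermal weights, and put $\omega_{mn}=E_m-E_n$. Define

$$\Delta_\lambda=\sum_{m,n}\frac{w_m+w_n}{2}\,|Q_{mn}|^2\,\kappa(\omega_{mn}),\qquad \kappa(\omega)=1-\frac{\tanh(\omega/2)}{\omega/2}.\tag{8}$$

This is the quantum variance of Frérot and Roscilde [15]. The standard formula for the static susceptibility reads

$$x'=x^2-\sum_{m,n}\frac{w_m+w_n}{2}|Q_{mn}|^2\,[1-\kappa(\omega_{mn})]=-v+\Delta_\lambda .$$

The same formula is used in [13], where it is noted that susceptibility and variance agree only for a conserved observable. The second logarithm in (4) has derivative $-1$, so

$$\eta'(\lambda)=\Delta_\lambda/v(\lambda)\ge0.\tag{9}$$

Thus the error is monotonic in $\lambda$ for every bath. Convexity of $\ln Z$ gives $x'\le0$, so $|x'|\le v$ and

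$$|(\ln v)'|\le1.\tag{10}$$

The continued fraction of $\tanh$ gives $1/\kappa\le12/\omega^2+6/5$. Replacing $\kappa$ in (8) by $4\sin^2(\omega t/2)\le\min(4,\omega^2t^2)$ yields $d_\lambda(t)^2$. Replacing it by $2-2\,{\rm sech}(\omega/2)\le\min(2,\omega^2/4)$ yields $\|[Q,\rho_\lambda^{1/2}]\|^2$. Hence

$$d_\lambda(t)^2\le(12t^2+5)\Delta_\lambda,\qquad \|[Q,\rho_\lambda^{1/2}]\|^2\le6\Delta_\lambda.\tag{11}$$

## IV. THE TRADE-OFF FOR AN ARBITRARY HEAT BATH

In this section we state our main result and derive it from the estimate proved in Appendix A.

**The main result**

*There is an absolute constant $c$ with the following property. Let $I$ be an interval of length $|I|>0$, let $\ell=\min(1,|I|)$, and suppose that $|\eta|\le\epsilon$ at the two endpoints of $I$. Then, for any system, bath and interaction:*

*(i) Every $\lambda\in I$ satisfies*

$$[1+\tau(\lambda)]^2\ge\frac{\ell}{c\,\epsilon}.\tag{12}$$

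*(ii) For every $t>0$, the shifts that relax within time $t$ have Lebesgue measure*

$$\big|\{\lambda\in I:\ \tau(\lambda)\le t\}\big|\le\frac{c\,(1+t)\,\epsilon}{\ell}.\tag{13}$$

In ordinary units, if $|I|\ge kT$, then (13) shows that at least half of the shifts in $I$ have

$$\tau\ \ge\ \frac{\hbar}{kT}\left(\frac{|I|}{2c\,\epsilon\,kT}-1\right).\tag{14}$$

If $\epsilon=0$, Eqs. (8) and (9) give $[Q,H]=0$. A bath that is exact at two values of $\lambda$ therefore causes no transitions between $P$ and $Q$ at all.

**Derivation**

Appendix A shows that for every real $\mu$ and $t\ge0$,

$$d_\lambda(t)^2\le c(1+t)^2\Delta_\mu\quad\text{if }|\lambda-\mu|\le1,\tag{15}$$

$$\int_{\mu-1}^{\mu+1}d_\lambda(t)^2\,d\lambda\le c(1+t)\Delta_\mu.\tag{16}$$

The essential point is that (16) is linear in $t$. It is a one-sided golden rule that holds at all times and all couplings.

By (9) and (10), $\Delta_\mu\le e\,v(\lambda)\eta'(\mu)$ whenever $|\lambda-\mu|\le1$. We may thus replace $d_\lambda^2$ by $d_\lambda^2/v(\lambda)$ and $\Delta_\mu$ by $\eta'(\mu)$ in (15) and (16). Now integrate over $\mu\in I$, restricting to $|\lambda-\mu|\le1$ in (15). Each $\lambda\in I$ is within unit distance of a set of $\mu\in I$ of length at least $\ell$, and $\int_I\eta'\le2\epsilon$. Hence

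$$\sup_{\lambda\in I}\frac{d_\lambda(t)^2}{v(\lambda)}\le\frac{c(1+t)^2\epsilon}{\ell},\qquad \int_I\frac{d_\lambda(t)^2}{v(\lambda)}\,d\lambda\le\frac{c(1+t)\epsilon}{\ell}.\tag{17}$$

The first inequality gives (12). The second gives (13) by (7) and Markov's inequality.

**Scope**

The constants do not depend on the size of the bath. Suppose that $x(\lambda)$ and $d_\lambda(t)$ converge pointwise along a sequence of baths. Then subadditivity survives, and so does (17) by Fatou's lemma. The result therefore holds in the thermodynamic limit.

Accuracy at two Hamiltonians is the robustness requirement introduced in [12], and it cannot be dropped in general. The first model of section VI is exactly thermal at $\lambda=0$ for any coupling, by particle–hole symmetry.

The effect is quantum mechanical. Classically, one can attach bath particles to each of $n$ system particles by springs, as in [2]. Integrating over the bath coordinates then leaves exactly $e^{-H_S/kT}$, however stiff the springs.

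## V. OSCILLATORS WITH A FIXED HAMILTONIAN

In this section we return to $n$ coupled oscillators. If the forces exerted by the bath do not depend on the velocities of the system, no robustness requirement is needed and the constants are explicit.

Let $q$ and $p$ belong to a normal mode of the system, of unit mass. The only structural assumption on the total Hamiltonian is

$$i[H,q]=p.\tag{18}$$

This allows any bath and any position-dependent interaction, including hard cores.

Put $u(\omega)=\frac\omega2\coth\frac\omega2$. A thermal oscillator of frequency $\omega_0$ has $\langle p^2\rangle=\omega_0^2\langle q^2\rangle=u(\omega_0)$. Let $\chi(t)=-i\langle[q,p(t)]\rangle$ be the mean momentum at time $t$ after a small kick, per unit kick. Without a bath, $\chi=1$ after every full period.

*Suppose that, for some $\omega_0>0$, both $\langle p^2\rangle$ and $\omega_0^2\langle q^2\rangle$ are at most $(1+\epsilon)u(\omega_0)$ in the joint thermal state. Then for $N=1,2,\dots$,*

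$$1-\chi\!\left(\frac{2\pi N}{\omega_0}\right)\le\frac{4(1+\pi N)^2}{\alpha}\,\epsilon,\qquad \alpha=1-\frac{\omega_0}{\sinh\omega_0}.\tag{19}$$

A bath that halves the response in $N$ periods therefore has

$$\epsilon\ge\frac{\alpha}{8(1+\pi N)^2}.\tag{20}$$

The proof combines a sum rule with convexity, in the manner of Falk and Bruch [16]. Let $\nu$ be the measure that gives weight $2(w_n-w_m)\omega_{mn}|q_{mn}|^2$ to each $\omega_{mn}>0$. By (18), $p_{mn}=i\omega_{mn}q_{mn}$. Thus $[q,p]=i$ says that $\nu$ has total mass one, which is the Thomas–Reiche–Kuhn sum rule. Expanding in eigenstates also gives

$$\langle p^2\rangle=\int u\,d\nu,\qquad \langle q^2\rangle\ge\int\frac{u}{\omega^2}\,d\nu,\qquad \chi(t)=\int\cos\omega t\,d\nu.\tag{21}$$

The inequality comes from dropping the terms with $\omega_{mn}=0$.

Let $z=\omega/\omega_0$. The derivative $d\ln u/d\ln\omega=1-\omega/\sinh\omega$ is increasing, so $u(\omega)\ge u(\omega_0)z^\alpha$. Both $\int z^\alpha d\nu$ and $\int z^{\alpha-2}d\nu$ are therefore at most $1+\epsilon$. It follows that

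$$\int h\,d\nu\le\epsilon,\qquad h(z)=\left(1-\frac\alpha2\right)z^\alpha+\frac\alpha2z^{\alpha-2}-1.\tag{22}$$

We have $h(1)=0$ and $h'=\alpha(1-\alpha/2)z^{\alpha-3}(z+1)(z-1)$, with $0<\alpha<1$. The factor $z^{\alpha-3}(z+1)$ is at least $2$ for $z\le1$ and at least $2/z^3$ for $z\ge1$. Integrating from $z=1$ gives

$$h(z)\ge\frac\alpha2\,\frac{(z-1)^2}{\max(1,z)^2}\ge\frac\alpha2\,y^2,\qquad y=\frac{|z-1|}{1+|z-1|}.\tag{23}$$

The left side of (19) equals $2\int\sin^2[\pi N(z-1)]\,d\nu$, and $|\sin\pi N(z-1)|\le(1+\pi N)y$. Together with (22) and (23), this proves (19).

If $\epsilon=0$, then $\nu$ is concentrated at $\omega_0$ and $\chi(t)=\cos\omega_0t$ for all time. Thus hard-sphere collisions cannot produce an exactly thermal damped oscillator either. Since $\omega_0$ was arbitrary, renormalizing the spring constants does not help.

## VI. SOLVABLE CHAINS ATTAIN THE BOUNDS

In this section we show that the dependence on $\epsilon$ and $t$ in (12), (13) and (20) cannot be improved.

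**A level coupled to a chain**

Take fermion modes $a_0,a_1,\dots$, with $Q=a_0^\dagger a_0$ and

$$H_\lambda=\lambda Q+g(a_0^\dagger a_1+a_1^\dagger a_0)+\gamma\sum_{j\ge1}(a_j^\dagger a_{j+1}+a_{j+1}^\dagger a_j).\tag{24}$$

Here $0<g\le\gamma\le1$ and $I=[-1,1]$. This is the resonant level model, equivalent to a spin at the end of an XX chain. Let $K$ be its one-particle matrix and $n_F(E)=1/(1+e^E)$.

The population $x=n_F(K)_{00}$ is even in $g$ and equals $x_G$ at $g=0$. Write it as a Cauchy integral over the contour at distance 2 from $[-2,2]$, which avoids the poles of $n_F$. This shows that it is analytic and uniformly bounded for complex $|g|\le1$. For small $g$ we may therefore take $\epsilon=cg^2$, uniformly in $\gamma$.

Wick's theorem gives

$$v-\tfrac12d_\lambda(t)^2={\rm Re}\,\big[n_F(K)e^{itK}\big]_{00}\big[(1-n_F(K))e^{-itK}\big]_{00}.\tag{25}$$

For $|E|<2\gamma$, the spectral measure of $K$ at site 0 has density

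$$\frac1\pi\,{\rm Im}\left[\lambda-E-\frac{g^2}{2\gamma^2}\left(-E+i\sqrt{4\gamma^2-E^2}\right)\right]^{-1}.$$

Put $\Gamma=g^2/\gamma$, $E=\lambda+\Gamma s$ and $\lambda=\gamma\sigma$, with $|\sigma|\le1$. As $g/\gamma\to0$, the density in $s$ tends pointwise to a normalized Lorentzian of half-width $\frac12\sqrt{4-\sigma^2}$. By Scheffé's lemma the measures converge in total variation, and by compactness they do so uniformly in $\sigma$. Since also $\Gamma\to0$, Eq. (25) gives

$$1-\frac{d_\lambda(1/\Gamma)^2}{2v}\ \to\ e^{-\sqrt{4-\sigma^2}}\le e^{-\sqrt3}<\frac12.$$

Hence, whenever $g/\gamma$ is below an absolute constant,

$$\tau(\lambda)\le t\equiv\gamma/g^2\quad\text{for all }|\lambda|\le\gamma.\tag{26}$$

These shifts fill an interval of length $2g^2t$, which is of order $\epsilon t$. As $\gamma$ runs from a constant multiple of $g$ up to 1, $t$ runs from order $\epsilon^{-1/2}$ to order $\epsilon^{-1}$. So (13) is attained up to a constant throughout this range. The narrowest band attains (12), and the widest attains (14).

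**A chain of copies of the system**

Given any $n$ oscillators with positive definite potential matrix $A_S$, form the chain

$$H=\sum_{j=-\infty}^{\infty}\left[\tfrac12{\bf p}_j^T{\bf p}_j+\tfrac12{\bf q}_j^TA_S{\bf q}_j-g\,{\bf q}_j^T{\bf q}_{j+1}\right]\tag{27}$$

with $g$ small, and regard copy 0 as the system. Each normal mode of $A_S$, of frequency $\omega_0$, gives an independent nearest neighbor chain. Its measure $\nu$ is the distribution of $(\omega_0^2-2g\cos\theta)^{1/2}$ for uniform $\theta$, and (21) holds with equality.

Terms linear in $g$ average to zero in the variances. The Gaussian state of the system thus has the thermal covariance matrix up to $\epsilon=O(g^2)$. On the other hand,

$$\chi(t)=J_0(gt/\omega_0)\cos\omega_0t+O(g^2t).\tag{28}$$

Since the Bessel function satisfies $J_0(2)<1/2$, the response is halved after $N\approx\omega_0^2/\pi g$ periods. Thus $\epsilon=O(N^{-2})$, which matches (20) for every $n$.

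## VII. CONCLUDING REMARKS

We have compared the equilibrium error of a heat bath with its relaxation time, and found the following.

(i) The shortcoming of harmonic baths identified in [3] is shared by all quantum heat baths in equilibrium. No bath that causes transitions out of a group of levels gives their exact Boltzmann weight at two different energies.

(ii) Accuracy $\epsilon$ at two such energies costs a time of order $(\hbar/kT)\epsilon^{-1/2}$ at every energy in between, and $(\hbar/kT)\epsilon^{-1}$ at most of them. Both laws are optimal, as is the interpolation (13) between them.

(iii) For $n$ oscillators and velocity-independent forces, any damping forces an error at the bath temperature. No bath achieves a better exponent than a harmonic chain.

We have not evaluated the absolute constant in (12) and (13). Our bounds also rely on a time-independent Hamiltonian and a joint thermal state. They do not apply to driven devices, for which the Planckian bound can be saturated on a pair of Hamiltonians [12]. At high accuracy, such a device is therefore faster than every equilibrium bath by an unbounded factor.

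## APPENDIX A

In this appendix we prove (15) and (16). The idea is to continue $\lambda$ to the value $-i$, where the shift becomes an absorption. There the loss of probability can be bounded linearly in time, and analyticity carries the bound back to real $\lambda$. A related link between monitoring and level broadening is known in perturbation theory from Kofman and Kurizki [17]. Equation (33) below is Hastings' belief propagation identity [18].

By redefining $H$, we may take $\mu=0$ and $Z(0)=1$. Put

$$W=e^{-H/2},\qquad \delta=\Delta_0^{1/2},\qquad U_\lambda(s)=e^{-isH_\lambda},\qquad F_\lambda=e^{-H_\lambda/2}.$$

We write $O(\delta)$ for an operator of Hilbert–Schmidt norm at most $c\delta$. Throughout, $\lambda$ is complex with $|\lambda|\le2$.

Since $Q$ is bounded, the Dyson series show that $U_\lambda(s)$ is entire in $\lambda$ in operator norm, and that $F_\lambda$ is entire in Hilbert–Schmidt norm. The two operators commute. The operator norm of $U_\lambda(s)$ is at most $e^{2|s|}$, and it is at most 1 if $s\ge0$ and ${\rm Im}\,\lambda\le0$.

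By (5) and (11),

$$PWQ,\ QWP=O(\delta),\qquad QU_0(s)PW,\ PU_0(s)QW=(1+|s|)\,O(\delta).\tag{29}$$

**Short times**

Apply Duhamel's formula to $H_\lambda=H+\lambda Q$ and to $H_\lambda=(H+\lambda)-\lambda P$. This gives

$$[U_\lambda(s)-U_0(s)]PW=-i\lambda\int_0^sU_\lambda(s-r)\,QU_0(r)PW\,dr,$$

$$[U_\lambda(s)-e^{-is\lambda}U_0(s)]QW=i\lambda\int_0^se^{-ir\lambda}\,U_\lambda(s-r)\,PU_0(r)QW\,dr.$$

By (29), for $0\le s\le1$,

$$U_\lambda(s)PW=U_0(s)PW+O(\delta),\qquad U_\lambda(s)QW=e^{-is\lambda}U_0(s)QW+O(\delta).\tag{30}$$

**The thermal state at complex shifts**

We claim that

$$F_\lambda=PWP+e^{-\lambda/2}QWQ+O(\delta)=PW+e^{-\lambda/2}QW+O(\delta).\tag{31}$$

The two forms are equivalent by (29).

Define ${\cal U}_\lambda(s)Y=U_\lambda(-s)YU_\lambda(s)$, a map of norm at most $e^{4|s|}$ on Hilbert–Schmidt operators. Let

$$\Phi_\lambda=\int_{-\infty}^\infty f(s)\,{\cal U}_\lambda(s)\,ds,\qquad f(s)=\sum_{j=1,3,5,\dots}\frac{8}{\pi j}\,e^{-2\pi j|s|}.\tag{32}$$

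Since $2\pi>4$, the integral $\int f(s)(1+|s|)^2e^{4|s|}ds$ is finite. In particular, $\Phi_\lambda$ is analytic in $\lambda$ and has norm at most $c$. The partial fraction expansion of $\tanh$ gives

$$\int f(s)e^{i\omega s}ds=\frac{\tanh(\omega/4)}{\omega/4},$$

so $\int f=1$.

For real $\lambda$, the matrix elements of $dF_\lambda/d\lambda$ in the eigenbasis of $H_\lambda$ are $Q_{mn}(e^{-E_m/2}-e^{-E_n/2})/\omega_{mn}$, with the obvious limit at $\omega_{mn}=0$. Hence

$$\frac{dF_\lambda}{d\lambda}=-\frac14\Phi_\lambda(QF_\lambda+F_\lambda Q).\tag{33}$$

By analyticity this also holds for complex $\lambda$.

Now take $Y=QWQ$. We have $Y=QW+O(\delta)$, and ${\cal U}_0(s)(QW)-QW$ has norm $d_0(s)$. So (11) gives ${\cal U}_0(s)Y-Y=(1+|s|)O(\delta)$. Since $[Q,Y]=0$, Duhamel's formula can be written as

$${\cal U}_\lambda(s)Y-{\cal U}_0(s)Y=i\lambda\int_0^s{\cal U}_\lambda(s-r)\,[Q,\ {\cal U}_0(r)Y-Y]\,dr.$$

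It follows that $\|{\cal U}_\lambda(s)Y-Y\|\le c(1+|s|)^2e^{4|s|}\delta$, and therefore $\Phi_\lambda Y-Y=O(\delta)$.

By (33), the remainder $G_\lambda=F_\lambda-PWP-e^{-\lambda/2}Y$ obeys

$$\frac{dG_\lambda}{d\lambda}=-\frac14\Phi_\lambda(QG_\lambda+G_\lambda Q)-\frac12e^{-\lambda/2}(\Phi_\lambda Y-Y).$$

Also $G_0=O(\delta)$ by (29). Gronwall's inequality along rays from the origin gives $G_\lambda=O(\delta)$, which is (31).

For real $|\lambda|\le1$, we have $Z(\lambda)\ge1/e$ and

$$Z(\lambda)\,d_\lambda(t)^2=\|[Q,U_\lambda(t)]F_\lambda\|^2.\tag{34}$$

Since $[Q,U]=QUP-PUQ$, Eqs. (29)–(31) give $d_\lambda(s)\le c\delta$ for $0\le s\le1$. Subadditivity now proves (15).

**Absorption**

Let $T_s=U_{-i}(s)=e^{-isH-sQ}$, which is a contraction for $s\ge0$. Put

$$M_s=T_sF_{-i}=F_{-i}T_s,\qquad b(s)=\|QM_sP\|.$$

For $0\le r\le1$, Eqs. (29)–(31) give

$$QT_rF_{-i}=e^{-r}\,QU_0(r)\,QF_{-i}+O(\delta).$$

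Multiply this on the *right* by $T_sP$. Because $T_sP$ is a contraction, the error stays $O(\delta)$ uniformly in $s$. Because $T_s$ commutes with $F_{-i}$, the left side becomes $QM_{s+r}P$. Thus

$$b(s+r)\le e^{-r}b(s)+c\delta.\tag{35}$$

By (31), $b(0)\le c\delta$. Iterating (35) with $r=1$, and then applying it once with $r\le1$, gives $b(s)\le c\delta$ for all $s\ge0$.

The norm decreases according to $\frac{d}{ds}\|M_sP\|^2=-2b(s)^2$. Therefore

$$\|M_0P\|^2-\|PM_tP\|^2=2\int_0^tb(s)^2ds+b(t)^2\le c(1+t)\delta^2.\tag{36}$$

**Return to real shifts**

Let $m$ be the harmonic measure on the boundary of the half-disc $\{|\lambda|<2,\ {\rm Im}\,\lambda<0\}$, seen from the point $-i$. On $[-1,1]$ its density is bounded below by an absolute constant.

An entire Hilbert–Schmidt valued function $X$ satisfies $\int X\,dm=X(-i)$. Consequently

$$\int\|X\|^2dm=\|X(-i)\|^2+\int\|X-X(-i)\|^2dm.\tag{37}$$

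We apply this twice. For $X=F_\lambda P$, the last term is at most $c\delta^2$, since $F_\lambda P=PWP+O(\delta)$ by (31). For $X=PU_\lambda(t)F_\lambda P$, we use only that the last term is non-negative. Subtracting and using (36), we find

$$\int\Big(\|F_\lambda P\|^2-\|PU_\lambda(t)F_\lambda P\|^2\Big)dm\le c(1+t)\delta^2.$$

The integrand is non-negative on the whole boundary, because $U_\lambda(t)$ is a contraction there. On the real axis $U_\lambda(t)$ is unitary, and the integrand equals $\|QU_\lambda(t)F_\lambda P\|^2$. Hence

$$\int_{-1}^1\|QU_\lambda(t)F_\lambda P\|^2d\lambda\le c(1+t)\delta^2.\tag{38}$$

For real $\lambda$ the operator $B=U_\lambda(t)F_\lambda$ is normal, so $\|PB\|=\|BP\|$. Subtracting $\|PBP\|^2$ from the squares gives $\|PBQ\|=\|QBP\|$, and thus $\|[Q,B]\|^2=2\|QBP\|^2$. Finally, by (31),

$$[Q,U_\lambda(t)]F_\lambda=[Q,B]-U_\lambda(t)[Q,F_\lambda]=[Q,B]+O(\delta).$$

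Together with (34) and (38), this proves (16).

The same estimate covers sudden changes of the Hamiltonian. For $\lambda,\lambda'\in[-1,1]$, Eq. (31) gives

$$F_{\lambda'}=F_\lambda\big(P+e^{(\lambda-\lambda')/2}Q\big)+O(\delta).$$

Hence (15) and (16) remain true when the state $\rho_\lambda$ in (5) is replaced by $\rho_{\lambda'}$, that is, when the system starts in equilibrium at $\lambda'$ and the shift is abruptly changed to $\lambda$.
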